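\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bc}{\mathbf c}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ract}{\triangleleft}

\begin{document}
\title[Quantum symmetric pairs for Nichols algebras]{Wick polynomials and the existence of\\ quantum symmetric pairs for Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

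\begin{abstract}
We study the existence of quantum symmetric pairs for pre-Nichols algebras, of diagonal type or not. For symmetric parameters we prove that the only obstruction is a sign: a pair with Iwasawa decomposition and $K$-matrix exists unless an explicit operator has eigenvalue $-1$ on a minimal relation. Its relations are then obtained by replacing monomials by orthogonal Wick polynomials. Without any knowledge of the relations, this gives quasi-split pairs for all diagonal braidings free of $2$-torsion and for contragredient Lie superalgebras. We show that a finite-dimensional Nichols algebra of diagonal type has a split pair if and only if its dimension is odd, and we compute the $K$-matrix in closed form.
\end{abstract}
\maketitle

\section{Introduction}
Quantum symmetric pairs were developed by Letzter \cite{Le} for semisimple Lie algebras and by Kolb \cite{Ko} for Kac--Moody algebras. Such a pair consists of a quantum group and a coideal subalgebra $B_\bc$. Two properties of $B_\bc$ underlie the theory. It has the expected size, which is expressed by an Iwasawa decomposition, and it has a $K$-matrix, which solves the reflection equation \cite{BW,BK,AV}. The positive part of a quantum group is a Nichols algebra, and Nichols algebras are the building blocks in the classification program of Andruskiewitsch and Schneider \cite{AS}. This raises the question of which Nichols algebras admit quantum symmetric pairs.

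Casper, Kolb and Yakimov \cite{CKY} discovered that, in the quasi-split case, substituting orthogonal polynomials for monomials turns the quantum Serre relations into the relations of $B_\bc$. This was extended to all Satake diagrams in \cite{KY21}. For other relations the substitution can leave a nonzero remainder, and then $B_\bc$ is too large.

Kolb and Yakimov \cite{KY20} analyzed this phenomenon for pre-Nichols algebras of diagonal type. Their condition $(\mathbf c)$ requires one remainder to vanish for each defining relation, and their construction of $K$-matrices assumes it. They computed the remainders for quantized enveloping algebras, $\mathfrak u_\zeta(\mathfrak{sl}_3)$, $\mathfrak{sl}(m|k)$ and $\mathfrak{ufo}(8)$. Such a computation needs a list of relations, which is in general unavailable when the root system is infinite. They left Nichols algebras over more general Hopf algebras for the future.

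Chen, Lu, Pan, Ruan and Wang \cite{CLPRW} have since defined a star product on any Hopf algebra with a pairing. Their coideal subalgebra depends on an auxiliary linear form, and the existence of this form is the same problem again. Our aim is to establish the following.

\medskip
\noindent{\bf Principle.} {\em For symmetric parameters, the only obstruction to the existence of a quantum symmetric pair is a sign.}
\medskip

The sign is already visible in rank one. If the braiding has order $N>1$, the Nichols algebra is $\kk[x]/(x^N)$, and $x^N$ is replaced by a continuous $q$-Hermite polynomial of degree $N$. The remainder is the constant term of this polynomial, which vanishes exactly when $N$ is odd. In general we show that the remainders form an eigenvector, with eigenvalue $-1$, of an operator $Q$ built from the degree zero part of the $K$-matrix.

\medskip
\noindent{\bf Theorem A.} (Theorem \ref{thm:main}) {\em Let $R$ be a pre-Nichols algebra over an arbitrary Hopf algebra, equipped with a symmetric self-duality, a reflection form and a symmetry as in Section \ref{sec:wick}. Suppose that $Q$ has no eigenvalue $-1$ on the minimal relations of even degree. Then the associated coideal subalgebra of the Drinfeld double has an Iwasawa decomposition and a $K$-matrix. Its defining relations are the Wick polynomials of the defining relations of $R$.}
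\medskip

In diagonal type $Q$ acts on each weight by an explicit scalar. Let $(q_{ij})_{i,j\in I}$ be a symmetric matrix of nonzero scalars which is invariant under an involution $\tau$ of $I$, and let $B_i=F_i+c_iE_{\tau i}K_i^{-1}$ with $c_i\neq0$.

\medskip
\noindent{\bf Theorem B.} (Theorem \ref{thm:diag}) {\em Suppose that $c_{\tau i}=\epsilon_ic_i$ with $\epsilon_i=\pm1$, and that $-1$ is not in the group generated by the scalars
\[
\epsilon_iq_{i,\tau i}\quad\text{and}\quad(q_{ij}q_{i,\tau j})^2\qquad(i,j\in I).
\]
Then $B_\bc$ has an Iwasawa decomposition and a $K$-matrix for every pre-Nichols algebra with braiding matrix $(q_{ij})$.}
\medskip

This covers all matrices of roots of unity of odd order, with no bound on the order and no condition on the root system. It also covers symmetrizable contragredient Lie superalgebras, provided $\tau$ fixes no odd node. Pairs for basic Lie superalgebras were studied in \cite{SW}, and small pairs of finite type at odd roots of unity in \cite{SZ}. For finite-dimensional Nichols algebras we obtain a complete answer in the split case $\tau=\id$.

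\medskip
\noindent{\bf Theorem C.} (Theorem \ref{thm:finite}) {\em Let $R$ be a finite-dimensional Nichols algebra of diagonal type. The split pair has an Iwasawa decomposition if and only if $\dim R$ is odd. In that case $B_\bc$ has a basis of ordered products of continuous $q$-Hermite polynomials in root vectors, and the $K$-matrix is, up to its Cartan part, an ordered product of truncated $q$-exponentials.}
\medskip

The star product and the map into the double are due to \cite{KY20,CLPRW}, and viewing $K$-matrices as characters goes back to \cite{DKM}. We reprove what we need. The new results are the sign obstruction and the existence and classification theorems that follow from it. Its proof uses an anti-automorphism analogous to the one in \cite{WZ,KY26}. A symmetry under the antipode is also used for twisted Yangians in \cite{Y}. The factorization by slopes is a Harder--Narasimhan argument as in \cite{Ba,Ne}, and the product formula is an analog of \cite{DK}.

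Two things are not done here. Although Theorem A allows any base Hopf algebra, we do not work out Satake diagrams with black nodes. We also do not claim a converse to Theorem B in general.

Section \ref{sec:wick} sets up Wick polynomials and states the general theorem, which is proved in Section \ref{sec:proof}. Section \ref{sec:diag} applies it to diagonal type.

\section{Wick polynomials}\label{sec:wick}
We work over an algebraically closed field $\kk$ of characteristic zero. Coproducts are written $\Delta(a)=a_1\ot a_2$, and right coactions $v\mapsto v_{(0)}\ot v_{(1)}$.

\subsection{Continuous $q$-Hermite polynomials}
Let $(n)_p=1+p+\dots+p^{n-1}$. For $p,\gamma\in\kk^\times$ define polynomials $h_n(x)=h_n(x;p,\gamma)$ by $h_{-1}=0$, $h_0=1$ and
\begin{equation}\label{eq:herm}
h_{n+1}(x)=xh_n(x)+\gamma\,(n)_p\,h_{n-1}(x).
\end{equation}
For $p\ne1$ these are rescaled continuous $q$-Hermite polynomials with base $p$. The recursion gives
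\begin{equation}\label{eq:herm0}
h_{2m+1}(0)=0,\qquad h_{2m}(0)=\gamma^m(1)_p(3)_p\cdots(2m-1)_p.
\end{equation}
Hence, if $p$ has finite order $N>1$, then $h_N(0)=0$ if and only if $N$ is odd.

\subsection{Self-dual bosonizations}
Let $H$ be a Hopf algebra with bijective antipode $S$ and a symmetric Hopf pairing $\sigma$. Thus
\[
\sigma(a,b)=\sigma(b,a),\qquad\sigma(ab,c)=\sigma(a,c_1)\sigma(b,c_2),\qquad\sigma(1,a)=\varepsilon(a),
\]
and consequently $\sigma(Sa,b)=\sigma(a,Sb)$. Let $V$ be a finite-dimensional right Yetter--Drinfeld module over $H$. Let $s$ be a symmetric bilinear form on $V$ for which the action is adjoint to the coaction:
\begin{equation}\label{eq:adj}
s(v\ract h,w)=s(v,w_{(0)})\,\sigma(h,w_{(1)}).
\end{equation}
We call $(\sigma,s)$ a \emph{symmetric self-duality}.

The bosonization $T$ of the tensor algebra $T(V)$ is generated by $H$ and $V$, with
\[
vh=h_1(v\ract h_2),\qquad\Delta(v)=1\ot v+v_{(0)}\ot v_{(1)}.
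\]
It is graded by $T_n=V^nH=HV^n$. Let $\pi:T\to H$ be the projection. For $r\in T(V)$ we have $(\pi\ot\id)\Delta(r)=1\ot r$ and $(\id\ot\pi)\Delta(r)=r_{(0)}\ot r_{(1)}$.

\begin{lem}
The pairing $\sigma$ extends uniquely to a symmetric Hopf pairing on $T$ with $\sigma|_{V\times V}=s$ and $\sigma(T_m,T_n)=0$ for $m\ne n$.
\end{lem}
\begin{proof}
Let $\gamma_h=\sigma(h,\pi(\cdot))$, and let $\xi_v$ be the linear form supported on $T_1$ with $\xi_v(hw)=\varepsilon(h)s(v,w)$. By \eqref{eq:adj} we have $\xi_v*\gamma_h=\gamma_{h_1}*\xi_{v\ract h_2}$ under convolution. So $h\mapsto\gamma_h$, $v\mapsto\xi_v$ extends to an algebra map $T\to T^*$, which we write as $a\mapsto\sigma(a,\cdot)$.

The elements $a$ with $\sigma(a,bb')=\sigma(a_1,b)\sigma(a_2,b')$ for all $b,b'$ form a subalgebra. It contains $H$, and it contains $V$ by \eqref{eq:adj}. Finally, a Hopf pairing is determined by its values on the generating subcoalgebra $H\oplus V$. This gives uniqueness and symmetry.
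\end{proof}

A \emph{pre-Nichols algebra} is a quotient $R=T(V)/\cI$, where $\cI=\bigoplus_{n\ge2}\cI_n$ is a graded ideal and a Yetter--Drinfeld submodule such that $\cI H$ is a Hopf ideal of $T$. The largest such ideal defines the Nichols algebra. We set
\[
A=T/\cI H,\qquad\Rel_n=\cI_n/(V\cI_{n-1}+\cI_{n-1}V).
\]
The $H$-comodule $\Rel_n$ is the space of \emph{minimal relations} of degree $n$. Since $T$ is generated in degrees $0$ and $1$, and $\cI H$ is a coideal in degrees at least $2$, we have $\sigma(\cI H,T)=0$. Thus $\sigma$ descends to $A$.

\begin{eg}[Diagonal type]\label{eg:diag}
Let $\chi$ be a symmetric bicharacter of $\Z^I$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$, invariant under an involution $\tau$ of the finite set $I$. Let $H$ be the group algebra of $\Z^I$ with basis $g_\mu$, and write $g_i=g_{\alpha_i}$. Let $V$ have basis $x_i$, and put
\begin{gather*}
\Delta(x_i)=1\ot x_i+x_i\ot g_i,\qquad g_\mu x_i=\chi(\mu,\alpha_i)x_ig_\mu,\\
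\sigma(g_\mu,g_\nu)=\chi(\mu,\tau\nu)^{-1},\qquad s(x_i,x_j)=\delta_{j,\tau i}s_i,
\end{gather*}
where $s_i=s_{\tau i}\in\kk^\times$. Then \eqref{eq:adj} holds.
\end{eg}

\subsection{The star product}
Put $\bar\sigma(a,b)=\sigma(S^{-1}a,b)$. We define a product $\star$ on $T$, and on $A$, by either of the equivalent formulas
\begin{equation}\label{eq:star}
a\star b=\bar\sigma(a_2,b_1)\,a_1b_2,\qquad ab=\sigma(a_2,b_1)\,a_1\star b_2.
\end{equation}
It is associative, since both bracketings of $a\star b\star c$ equal
\[
\bar\sigma(a_3,b_1)\bar\sigma(b_3,c_1)\bar\sigma(a_2,c_2)\,a_1b_2c_3.
\]
This is the product of \cite{CLPRW} for the opposite coproduct. By \eqref{eq:star}, a unital linear map $f$ from $T$ to an algebra is a homomorphism for $\star$ if and only if
\begin{equation}\label{eq:wick}
f(ab)=\sigma(a_2,b_1)f(a_1)f(b_2).
\end{equation}

\begin{lem}\label{lem:free}
The map $\bigoplus_nV^{\ot n}\ot H\to T$ given by $\star$-multiplication is bijective, and $H\star V\subseteq V\star H$.
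\end{lem}
\begin{proof}
For $v\in V$ and $b\in T_n$ we have
\[
v\star b\in\bar\sigma(v_{(1)},b_1)\,v_{(0)}b_2+T_{n-1}.
\]
The endomorphism $v\ot b\mapsto\bar\sigma(v_{(1)},b_1)v_{(0)}\ot b_2$ of $V\ot T_n$ is invertible, with inverse given by the same formula for $\sigma$. Multiplication $V\ot T_n\to T_{n+1}$ is bijective. The first claim follows by induction on $n$, and $H\star V\subseteq T_1=V\star H$.
\end{proof}

So $(T,\star)$ is generated by $(H,\star)$ and $V$, subject only to the rule for moving $H$ past $V$.

\begin{defi}
The \emph{Wick polynomial} $W(a)$ of $a\in T$ is the preimage of $a$ under the bijection of Lemma \ref{lem:free}. It is a noncommutative polynomial in $V$ with coefficients in $H$.
\end{defi}

By \eqref{eq:star} we have $\pi(T_m\star T_n)=0$ for $m\neq n$. In other words, Wick polynomials of homogeneous elements of different degrees are orthogonal for the $H$-valued functional $\pi$. Remark \ref{rem:biv} identifies the bivariate $q$-Hermite polynomials among them.

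\subsection{Reflection forms}
A \emph{reflection form} on $H$, $T$ or $A$ is a character for $\star$, that is, a unital linear form satisfying \eqref{eq:wick}. Applying \eqref{eq:wick} to $a_1S(a_2)$ and to $S(a_1)a_2$ shows that a reflection form $\kappa$ has a right and a left convolution inverse. The right inverse, and hence the inverse, is
\begin{equation}\label{eq:inv}
\bar\kappa(a)=\sigma(a_1,Sa_3)\,\kappa(Sa_2).
\end{equation}

Fix a reflection form $\kappa_0$ on $H$. By Lemma \ref{lem:free}, $V\star T$ is a two-sided $\star$-ideal complementary to $H$. So $\kappa_0$ extends uniquely to a reflection form $\kappa$ on $T$ with $\kappa(V)=0$. The value $\kappa(a)$ is $\kappa_0$ applied to the constant term of $W(a)$. Since $\star$ preserves parity, $\kappa$ vanishes in odd degrees. The existence problem is whether $\kappa$ descends to $A$.

\begin{defi}
A \emph{symmetry} is a graded Hopf algebra automorphism $\varphi$ of $T$ with $\varphi(\cI)=\cI$ such that $J=S\varphi$ satisfies
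\[
\sigma(Ja,Jb)=\sigma(a,b)\quad(a,b\in T),\qquad\kappa_0(Jh)=\kappa_0(h)\quad(h\in H).
\]
Given a symmetry, we define an operator on $\Rel_n$ by
\[
Q=\cK_0^{-1}\varphi,\qquad\text{where}\quad\cK_0(p)=\kappa_0(p_{(1)})\,p_{(0)}.
\]
\end{defi}

The form $\sigma(J\cdot,J\cdot)$ is a Hopf pairing, so it suffices to compare it with $\sigma$ on $H$ and on $V$. The condition $\varphi(\cI)=\cI$ is automatic for the Nichols algebra.

The Drinfeld double $U$ of $A$ has Hopf subalgebras $A^+\cong A^{\rm cop}$ and $A^-\cong A$. The map $a\ot b\mapsto a^+b^-$ is a bijection $A\ot A\to U$, and
\begin{equation}\label{eq:double}
\sigma(a_2,b_1)\,a_1^+b_2^-=\sigma(a_1,b_2)\,b_1^-a_2^+.
\end{equation}
As $\sigma$ is symmetric, interchanging $a^+$ and $a^-$ defines an algebra automorphism $\theta$ of $U$. Let $B\subseteq U$ be the subalgebra generated by the elements
\begin{equation}\label{eq:gens}
\kappa_0(h_2)\,h_1^+h_3^-\quad(h\in H),\qquad v^-+\kappa_0(v_{(1)})\,v_{(0)}^+v_{(2)}^-\quad(v\in V).
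\end{equation}

\begin{thm}\label{thm:main}
The algebra $B$ is a right coideal subalgebra of $U$, and the following hold.
\begin{enumerate}
\item {\em Sign obstruction.} Let $\varphi$ be a symmetry. Suppose that $\kappa(\cI H)\ne0$, and let $n$ be minimal with $\kappa(\cI_nH)\neq0$. Then $n$ is even, and $\kappa$ induces a nonzero linear form on $\Rel_n$ with
\[
\kappa\circ Q=-\kappa.
\]
In particular, $\kappa(\cI H)=0$ if $-1$ is not an eigenvalue of $Q$ on any $\Rel_{2m}$.
\item {\em Iwasawa decomposition.} If $\kappa(\cI H)=0$, then multiplication $B\ot A^-\to U$ is bijective. The converse holds if no $V^{\ot n}$ with $n\ge1$ has the trivial comodule as a subquotient.
\item {\em Defining relations.} If $\kappa(\cI H)=0$, then $B\cong(A,\star)$. It is the quotient of $(T,\star)$ by the relations $W(p)=0$, where $p$ runs over any set of homogeneous generators of $\cI$.
\item {\em $K$-matrix.} If $\kappa(\cI H)=0$, then $\cK(x)=\kappa(x_{(1)})x_{(0)}$ is an invertible natural operator on Yetter--Drinfeld modules over $A$. With $\cR$ the $R$-matrix and $\cR^\theta=(\theta\ot\id)\cR$, it satisfies
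\begin{gather*}
\cK b=\theta(b)\cK\quad(b\in B),\qquad\cK_{X\ot Y}=\cK_2\cR^\theta\cK_1,\\
\cR\,\cK_2\cR^\theta\cK_1=\cK_1\cR^\theta\cK_2\,\cR,
\end{gather*}
where $\cK_1=\cK\ot\id$ and $\cK_2=\id\ot\cK$.
\end{enumerate}
\end{thm}

\section{The sign obstruction, defining relations and $K$-matrices}\label{sec:proof}
We prove the four parts of Theorem \ref{thm:main} in order and then give a non-diagonal example.

\subsection{The sign obstruction}
Only the component of $\Delta(r)$ in $T\ot H$ pairs with $H$. So \eqref{eq:star} gives
\begin{equation}\label{eq:rh}
rh=\sigma(r_{(1)},h_1)\,r_{(0)}\star h_2\qquad(r\in T(V),\ h\in H).
\end{equation}
In particular $\cI_nH\subseteq\cI_n\star H$.

\begin{lem}\label{lem:ideal}
Let $p\in\cI_mH$ and $a\in T$. Then $ap$ and $pa$ lie in the $\star$-ideal generated by $\sum_{l\le m}\cI_lH$.
\end{lem}
\begin{proof}
We have $ap=\sigma(a_2,p_1)a_1\star p_2$. We can write $\Delta(p)$ as a sum of terms in which either $p_1\in\cI H$ or $p_2\in\cI_lH$ with $l\le m$. Terms of the first kind are killed by $\sigma$. The argument for $pa$ is the same.
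\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The degree $n$ is even because $\kappa$ vanishes in odd degrees. Let $\cM$ be the ideal of $T$ generated by the $\cI_m$ with $m<n$. It is a graded Hopf ideal with $\cM_n=(V\cI_{n-1}+\cI_{n-1}V)H$. By Lemma \ref{lem:ideal} and the minimality of $n$ we have $\kappa(\cM_n)=0$. So $\kappa$ induces a linear form on $\Rel_n$, which is nonzero by \eqref{eq:rh}.

We claim that $\kappa\circ J=\kappa$. The map $J$ reverses both the product and the coproduct, and it preserves the symmetric pairing $\sigma$. Hence
\[
\kappa(J(ab))=\kappa(Jb\,Ja)=\sigma(Jb_1,Ja_2)\,\kappa(Jb_2)\kappa(Ja_1)=\sigma(a_2,b_1)\,\kappa(Ja_1)\kappa(Jb_2).
\]
Thus $\kappa\circ J$ is a reflection form. It equals $\kappa_0$ on $H$, and it vanishes on $V$ because $J(V)\subseteq T_1$. The claim follows from the uniqueness of $\kappa$.

Now let $p\in\cI_n$. Since $\cI H$ is a graded coideal,
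\[
\Delta(p)\equiv1\ot p+p_{(0)}\ot p_{(1)}\pmod{\cM\ot T+T\ot\cM}.
\]
The identity $p_1S(p_2)=0$ therefore gives $S(p)\equiv-p_{(0)}S(p_{(1)})$ modulo $\cM_n$. By \eqref{eq:rh} and \eqref{eq:inv},
\[
\kappa(Sp)=-\kappa(p_{(0)})\,\sigma(p_{(1)},Sp_{(3)})\,\kappa_0(Sp_{(2)})=-\kappa(p_{(0)})\,\bar\kappa_0(p_{(1)})=-\kappa(\cK_0^{-1}p).
\]
Replacing $p$ by $\varphi(p)$ we obtain $\kappa(p)=\kappa(Jp)=-\kappa(Qp)$.
\end{proof}

\subsection{Iwasawa decomposition and defining relations}
For $a\in T$ let $a^\pm$ denote the image of $a$ in $A^\pm$. Define
\[
\Psi:T\to U,\qquad\Psi(a)=\kappa(a_2)\,a_1^+a_3^-.
\]
Using \eqref{eq:wick} for $\kappa$ and then \eqref{eq:double}, we find
\begin{align*}
\Psi(ab)&=\kappa(a_2)\kappa(b_3)\,\sigma(a_3,b_2)\,a_1^+b_1^+a_4^-b_4^-\\
&=\kappa(a_2)\kappa(b_3)\,\sigma(a_4,b_1)\,a_1^+a_3^-b_2^+b_4^-=\sigma(a_2,b_1)\Psi(a_1)\Psi(b_2).
\end{align*}
So $\Psi$ is a homomorphism on $(T,\star)$. Its values on $H$ and $V$ are the elements \eqref{eq:gens}, whence $B=\Psi(T)$. Moreover
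\[
\varepsilon\circ\Psi=\kappa,\qquad\Delta(\Psi(a))=\Psi(a_2)\ot a_1^+a_3^-,
\]
so $B$ is a right coideal.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that $\kappa(\cI H)=0$. Then $\Psi$ factors through $A$. Under the identification $U\cong A\ot A$, the map $a\ot b\mapsto\Psi(a)b^-$ is the composite of
\[
a\ot b\mapsto a_1\ot a_2b\qquad\text{and}\qquad a\ot b\mapsto\kappa(a_2)a_1\ot b.
\]
Both are bijective, the second because $\kappa$ is convolution invertible. Hence $\Psi:A\to B$ and $B\ot A^-\to U$ are bijective.

Conversely, let $n$ be minimal with $\kappa(\cI_nH)\ne0$, and let $p\in\cI_n$. The twofold coproduct of $p$ is a sum of homogeneous terms, each with a factor in $\cI H$. A term contributes to $\Psi(p)$ only if this is the middle factor and it has degree $n$. Therefore
\begin{equation}\label{eq:rem}
\Psi(p)=\kappa(p_{(0)})\,p_{(1)}^-.
\end{equation}
If $B\ot A^-\to U$ is injective, then $B\cap A^-=\kk$, so $\kappa(p_{(0)})p_{(1)}=\kappa(p)1$ for all $p\in\cI_n$. By \eqref{eq:rh}, $\kappa$ is then a nonzero comodule map from $\cI_n$ to the trivial comodule. This contradicts the hypothesis on $V$.
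\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
We have just seen that $\Psi:(A,\star)\to B$ is an isomorphism. Let $\cI'\subseteq\cI H$ be the $\star$-ideal generated by the given generators of $\cI$. Assume that $\cI_mH\subseteq\cI'$ for $m<n$. Lemma \ref{lem:ideal} gives $V\cI_{n-1}+\cI_{n-1}V\subseteq\cI'$, so $\cI_n\subseteq\cI'$. Then $\cI_nH\subseteq\cI'$ by \eqref{eq:rh}. By induction $\cI'=\cI H$.
\end{proof}

\subsection{The $K$-matrix}
A Yetter--Drinfeld module over $A$ is here a left module and right comodule $X$ such that
\begin{equation}\label{eq:YD}
(a_2x)_{(0)}\ot(a_2x)_{(1)}a_1=a_1x_{(0)}\ot a_2x_{(1)}.
\end{equation}
It is a $U$-module via $a^-x=ax$ and $a^+x=\sigma(a,x_{(1)})x_{(0)}$. The coaction on a tensor product is $x\ot y\mapsto x_{(0)}\ot y_{(0)}\ot y_{(1)}x_{(1)}$. The braiding is $\cR$ followed by the flip, where $\cR(x\ot y)=y_{(1)}^-x\ot y_{(0)}$. Accordingly
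\[
\cR^\theta(x\ot y)=y_{(1)}^+x\ot y_{(0)}=\sigma(x_{(1)},y_{(1)})\,x_{(0)}\ot y_{(0)}.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
The operator $\cK$ commutes with comodule maps, and $\bar\kappa$ provides its inverse. Apply $\id\ot\kappa$ to \eqref{eq:YD} and expand both sides by \eqref{eq:wick}. The result is
\[
\kappa(a_2)\,\cK a_1^+a_3^-x=\kappa(a_2)\,a_1^-a_3^+\cK x,
\]
which says that $\cK\Psi(a)=\theta(\Psi(a))\cK$. The formula for $\cK_{X\ot Y}$ is the identity
\[
\kappa(y_{(1)}x_{(1)})=\kappa(y_{(1)})\,\sigma(y_{(2)},x_{(1)})\,\kappa(x_{(2)}),
\]
an instance of \eqref{eq:wick}. The braiding is a comodule map, so it intertwines $\cK_{X\ot Y}$ and $\cK_{Y\ot X}$. As $\cR^\theta$ commutes with the flip, this is the reflection equation.
\end{proof}

\subsection{A non-diagonal example}
Let $s$ be a nondegenerate symmetric form on $V$, let $N$ be a self-adjoint nilpotent operator, and let $q\in\kk^\times$. Take $H=\kk[g^{\pm1},\xi]$ with $g$ group-like and $\xi$ primitive. Using generating series in $a$ and $b$, define
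\[
\sigma(g^me^{a\xi},g^ne^{b\xi})=q^{-mn}e^{mb+na},\qquad\kappa_0(g^me^{a\xi})=q^{-m^2/2}e^{ma}.
\]
Then $\kappa_0$ is an $S$-invariant reflection form. Give $V$ the coaction $v\mapsto\sum_kN^kv\ot g\xi^k/k!$ and the action $v\ract g^me^{a\xi}=q^{-m}e^{mN+a}v$. Condition \eqref{eq:adj} holds, and the braiding is
\[
v\ot w\mapsto q^{-1}e^Nw\ot e^Nv.
\]

We have $S^2v=v_{(0)}\ract S(v_{(1)})=qe^{-2N}v$. So $\varphi|_H=\id$, $\varphi(v)=q^{-1/2}e^Nv$ defines a symmetry for the Nichols algebra. On $V^{\ot2m}$ the commuting operators $\cK_0$ and $\varphi$ have the single eigenvalues $q^{-2m^2}$ and $q^{-m}$. Thus $Q$ has the single eigenvalue $q^{m(2m-1)}$. If $q$ has odd or infinite order, the Nichols algebra therefore has a symmetric pair with $K$-matrix, whatever the Jordan type of $N$.

\section{Quantum symmetric pairs of diagonal type}\label{sec:diag}
From now on we are in the setting of Example \ref{eg:diag}. The ideal $\cI$ is a subcomodule, hence graded by weights $|x|\in\N^I$.

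\subsection{Quasi-split pairs}
A reflection form on $H$ is a function with
\[
\kappa_0(g_{\mu+\nu})=\kappa_0(g_\mu)\kappa_0(g_\nu)\sigma(g_\mu,g_\nu),
\]
and the values $t_i=\kappa_0(g_i)\in\kk^\times$ can be prescribed freely.

Let $U(\chi)$ be the quotient of $U$ in which the central group-like elements $g_{\tau i}^+g_i^-$ equal $1$. Put $K_i=g_{\tau i}^+$, $F_i=x_i^-$ and $E_i=s_i^{-1}x_{\tau i}^+$. Relation \eqref{eq:double} gives $E_iF_j-F_jE_i=\delta_{ij}(K_i-K_i^{-1})$, and for $\tau$-stable $\cI$ we recover the double of \cite{KY20}. From here on $\Psi$ takes values in $U(\chi)$, so that
\[
\Psi(g_i)=t_iK_{\tau i}K_i^{-1},\qquad\Psi(x_i)=B_i=F_i+c_iE_{\tau i}K_i^{-1},\qquad c_i=t_is_i.
\]
The image of $\Psi$ is the algebra $B_\bc$ generated by the $B_i$ and by $H_\theta=\kk[K_{\tau i}K_i^{-1}:i\in I]$. Every $\bc\in(\kk^\times)^I$ arises in this way.

Choose a set of words $w$ in $I$ such that the monomials $x_w$ form a basis of $R$. Filter $U(\chi)$ by the degree in the $F_i$. The monomial $B_w$ has leading term $F_w$, so the $B_w$ are linearly independent over $H_\theta$. We say that $B_\bc$ \emph{has an Iwasawa decomposition} if they form a basis of $B_\bc$ over $H_\theta$. This means that $\operatorname{gr}B_\bc\cong H_\theta\ltimes R$, which is the property characterized by condition $(\mathbf c)$ in \cite[Theorem A]{KY20}.

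\begin{prop}\label{prop:flat}
The algebra $B_\bc$ has an Iwasawa decomposition if and only if $\kappa(\cI H)=0$.
\end{prop}
\begin{proof}
If $\kappa(\cI H)=0$, then $\Psi$ factors through $(A,\star)$. By induction on the degree, $A$ is spanned by the $\star$-monomials in the chosen words, multiplied by $H$. So the $B_w$ span $B_\bc$ over $H_\theta$.

Otherwise \eqref{eq:rem} shows that $B_\bc$ contains $\prod_iK_i^{-\mu_i}$ for some nonzero $\mu\in\N^I$. This element has filtration degree zero and is not in $H_\theta$. Hence it is not in the span of the $B_wH_\theta$.
\end{proof}

For $x\in T(V)$ write $\Delta(x)=\sum x'\ot g_{|x'|}x''$ with homogeneous $x',x''\in T(V)$. The map $x\mapsto\sum x'\ot x''$ is the braided coproduct. It is coassociative, and it is multiplicative up to nonzero scalars depending on the weights. For $x,y,z\in T(V)$ and $g=g_\mu$ we have $\sigma(gx,y)=\sigma(x,y)$ and $g\star x=gx$. Hence
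\begin{align}
\sigma(xy,z)&=\sum\sigma(x,z')\sigma(y,z''),\label{eq:pair}\\
\Psi(xy)&=\sum\sigma(x'',y')\,\Psi(x')\Psi(g_{|y'|})\Psi(y'').\label{eq:wickd}
\end{align}
Take $x=x_i$ in \eqref{eq:wickd} and apply $\varepsilon$. By induction, $\kappa$ vanishes on $T(V)$ outside the weights $\beta+\tau\beta$ with $\beta\in\N^I$.

\begin{rema}\label{rem:biv}
Let $\tau i=i\ne j$, put $p=q_{ii}^{-1}$ and $P_{m,n}=\Psi(x_i^mx_jx_i^n)$. Then \eqref{eq:wickd} gives
\[
P_{m+1,n}=B_iP_{m,n}+c_i(m)_pP_{m-1,n}+c_ip^mq_{ij}^{-1}(n)_pP_{m,n-1}.
\]
Up to rescaling, this is the recursion of the bivariate continuous $q$-Hermite polynomials of \cite{CKY} with parameters $q_{ii}^{-1}$ and $q_{ij}^{-1}$.
\end{rema}

\begin{thm}\label{thm:diag}
Let $\bc\in(\kk^\times)^I$ satisfy $c_{\tau i}=\epsilon_ic_i$ with $\epsilon_i=\pm1$. For $\beta\in\N^I$ set
\[
\Phi(\beta)=\chi(\beta,\beta+\tau\beta)\prod_i(\epsilon_iq_{ii}^{-1})^{\beta_i}.
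\]
Suppose that $R$ has no minimal relation of a weight $\beta+\tau\beta$ with $\Phi(\beta)=-1$. Then $B_\bc$ has an Iwasawa decomposition and a $K$-matrix. The hypothesis holds for every pre-Nichols algebra $R$ if
\[
-1\notin\Gamma:=\big\langle\,\epsilon_iq_{i,\tau i},\ (q_{ij}q_{i,\tau j})^2\ \big|\ i,j\in I\,\big\rangle.
\]
\end{thm}
\begin{proof}
Choose $t_i$ and $d_i$ with
\[
t_i^2=q_{i,\tau i}^{-1},\qquad t_{\tau i}=\epsilon_it_i,\qquad d_i^2=q_{ii}^{-1},\qquad d_{\tau i}=d_i.
\]
Put $s_i=c_i/t_i$, so that $s_i=s_{\tau i}$. Define $\varphi$ by $\varphi|_H=\id$ and $\varphi(x_i)=d_ix_i$. Since $S^2x_i=q_{ii}x_i$, we have $\sigma(Jx_i,Jx_{\tau i})=d_i^2q_{ii}s_i=s_i$. Thus $J$ preserves $\sigma$. Next,
\begin{equation}\label{eq:sq}
\kappa_0(g_\mu)\kappa_0(g_{-\mu})=\sigma(g_\mu,g_\mu).
\end{equation}
For $\mu=\alpha_i$ this gives $\kappa_0(g_i^{-1})=t_i$. The reflection forms $\kappa_0\circ S$ and $\kappa_0$ therefore agree on the $g_i$, and hence everywhere. So $\varphi$ is a symmetry.

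Comparing reflection forms on generators in the same way gives $\kappa_0(g_{\tau\beta})=\kappa_0(g_\beta)\prod_i\epsilon_i^{\beta_i}$. By \eqref{eq:sq} we have $\kappa_0(g_\beta)^2=\chi(\beta,\tau\beta)^{-1}$. Hence
\[
\kappa_0(g_{\beta+\tau\beta})=\chi(\beta,\beta+\tau\beta)^{-1}\prod_i\epsilon_i^{\beta_i}.
\]
On the weight $\beta+\tau\beta$ the map $\varphi$ acts by $\prod_iq_{ii}^{-\beta_i}$, so $Q$ acts by $\Phi(\beta)$. Since $\kappa$ is supported on these weights, Theorem \ref{thm:main}(1) gives $\kappa(\cI H)=0$. Now apply Proposition \ref{prop:flat} and Theorem \ref{thm:main}(4).

Finally, $\Phi(\alpha_i)=\epsilon_iq_{i,\tau i}$ and $\Phi(\beta+\nu)=\Phi(\beta)\Phi(\nu)\chi(\beta,\nu+\tau\nu)^2$. So $\Phi$ takes values in $\Gamma$.
\end{proof}

\begin{cor}
Let $q_{ij}=(-1)^{e_ie_j}r_{ij}$, where $e_i=e_{\tau i}\in\{0,1\}$ and the $r_{ij}$ generate a group not containing $-1$. Assume that $e_i=0$ whenever $\tau i=i$, and that $c_{\tau i}=(-1)^{e_i}c_i\ne0$. Then $B_\bc$ has an Iwasawa decomposition and a $K$-matrix for every pre-Nichols algebra.
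\end{cor}
\begin{proof}
The generators of $\Gamma$ are $r_{i,\tau i}$ and $(r_{ij}r_{i,\tau j})^2$.
\end{proof}

Symmetrizable contragredient Lie superalgebras correspond to $r_{ij}=q^{(\alpha_i,\alpha_j)}$, with $e_i$ the parity of $\alpha_i$. For integral $(\alpha_i,\alpha_j)$ the corollary applies whenever $q$ has odd or infinite order. The assumption on fixed nodes cannot be dropped. If $\tau i=i$ and $q_{ii}=-1$, then $x_i^2=0$ in the Nichols algebra, whereas $\kappa(x_i^2)=c_i$.

\subsection{Slope subalgebras}
Now let $\tau=\id$ and let $R$ be the Nichols algebra. By \eqref{eq:pair}, $\sigma$ is the usual bilinear form on $R$. Distinct weight spaces are orthogonal, and $\sigma$ is nondegenerate on each $R_\nu$, see \cite[Chapter 1]{Lu} and \cite{AS}.

Choose real numbers $\lambda_i$ which are linearly independent over $\mathbb Q$. The \emph{slope} of a nonzero $\nu\in\N^I$ is $\sum\lambda_i\nu_i/\sum\nu_i$. Two weights have the same slope exactly when they lie on the same ray.

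We call the elements $x'$ and $x''$ in the braided coproduct of $x$ its left and right factors. A homogeneous element of slope $m$ is \emph{semistable} if its nonconstant left factors have slope at least $m$. Equivalently, its nonconstant right factors have slope at most $m$. The constants and the semistable elements of slope $m$ span a subalgebra $R^{(m)}$. An \emph{ordered product} is a product $y_1\cdots y_k$ of homogeneous elements $y_a\in R^{(m_a)}$ with $m_1<\dots<m_k$.

\begin{lem}\label{lem:slope}
Multiplication in increasing order of slopes is a bijection $\bigotimes_mR^{(m)}\to R$. For $y_a,z_a\in R^{(m_a)}$ with $m_1<\dots<m_k$ we have
\begin{equation}\label{eq:orth}
\sigma(y_1\cdots y_k,z_1\cdots z_k)=\prod_a\sigma(y_a,z_a),
\end{equation}
and $\sigma$ is nondegenerate on each $R^{(m)}$.
\end{lem}
\begin{proof}
Take the $y_a,z_a$ homogeneous, possibly constant, and put $Y=y_2\cdots y_k$ and $Z=z_2\cdots z_k$. The nonconstant left factors of $Y$ and $Z$ have slope greater than $m_1$. Expand $\sigma(y_1Y,z_1Z)$ by \eqref{eq:pair}. A left factor $z_1'Z'$ can pair with $y_1$ only if $Z'$ is constant and the weights of $z_1',z_1''$ are zero or of slope $m_1$. By \eqref{eq:pair} again, $\sigma(Y,z_1''Z)$ then vanishes unless $z_1''$ is constant. This leaves $\sigma(y_1,z_1)\sigma(Y,Z)$, and \eqref{eq:orth} follows.

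We prove the other claims for $R_\nu$ by induction on the height of $\nu$. Let $M\subseteq R_\nu$ be spanned by the ordered products with at least two nonconstant factors. By \eqref{eq:orth} and induction, $\sigma$ is nondegenerate on the corresponding part of the tensor product, which therefore maps isomorphically onto $M$. Thus $R_\nu=M\oplus M^\perp$, and semistable elements lie in $M^\perp$. It remains to show that every $z\in M^\perp$ is semistable.

Suppose that $z$ is not. Among the nonzero weights of its left factors choose $\alpha$ of least slope $m$, and of greatest height for that slope. Then $\alpha\ne\nu$. Let $R'\subseteq R_{\nu-\alpha}$ consist of the elements whose nonconstant left factors all have slope greater than $m$. By coassociativity and the choice of $\alpha$, the component of weight $(\alpha,\nu-\alpha)$ of the coproduct of $z$ is a nonzero element of $R^{(m)}_\alpha\ot R'$.

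By induction and \eqref{eq:pair}, there are $y\in R_\alpha^{(m)}$ and an ordered product $Y$ of nonconstant factors with $\sigma(yY,z)\neq0$. The first factor of $Y$ has slope greater than $m$, since otherwise $Y$ would be orthogonal to $R'$. Hence $yY\in M$, a contradiction.
\end{proof}

\subsection{Finite-dimensional Nichols algebras}
Assume that $\dim R<\infty$. We use the following facts from \cite{Kh,He}, see also \cite[Chapter 15]{HS}. There is a finite set $\Delta_+\subset\N^I$ of positive roots, each of which is an indivisible vector of $\Z^I$. For $\beta\in\Delta_+$ the scalar $p_\beta=\chi(\beta,\beta)^{-1}$ has finite order $N_\beta>1$. The multigraded Hilbert series of $R$ is
\begin{equation}\label{eq:hilb}
\prod_{\beta\in\Delta_+}\big(1+u^\beta+\dots+u^{(N_\beta-1)\beta}\big).
\end{equation}
In particular $\dim R=\prod_\beta N_\beta$.

A power series with constant term $1$ factors uniquely into such series supported on rays. By Lemma \ref{lem:slope}, the nontrivial algebras $R^{(m)}$ therefore correspond to the roots, and their Hilbert series are the factors of \eqref{eq:hilb}. Let $x_\beta$ span the part of weight $\beta$ in the corresponding $R^{(m)}$. Then
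\[
x_\beta^{N_\beta}=0,\qquad\gamma_\beta:=\sigma(x_\beta,x_\beta)\,\kappa_0(g_\beta)\ne0.
\]
Products over $\Delta_+$ are taken in increasing order of slopes.

\begin{thm}\label{thm:finite}
Let $R$ be a finite-dimensional Nichols algebra of diagonal type, let $\tau=\id$, and let $\bc\in(\kk^\times)^I$. Then $B_\bc$ has an Iwasawa decomposition if and only if $\dim R$ is odd. In that case put $B_\beta=\Psi(x_\beta)$.
\begin{enumerate}
\item We have $h_{N_\beta}(B_\beta;p_\beta,\gamma_\beta)=0$, and $B_\bc$ has the basis
\[
\prod_{\beta\in\Delta_+}h_{n_\beta}(B_\beta;p_\beta,\gamma_\beta),\qquad0\le n_\beta<N_\beta.
\]
\item The $K$-matrix is $\cK=\cK_0\Upsilon^+$, where $\cK_0$ is given by $\kappa_0\circ\pi$ and
\[
\Upsilon=\prod_{\beta\in\Delta_+}\ \sum_{m=0}^{(N_\beta-1)/2}\left(\frac{\kappa_0(g_\beta)}{\sigma(x_\beta,x_\beta)}\right)^m\frac{x_\beta^{2m}}{(2)_{p_\beta}(4)_{p_\beta}\cdots(2m)_{p_\beta}}.
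\]
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $\dim R$ is odd. Then every $N_\beta$ is odd, so every $q_{ii}$ has odd order. If $i\neq j$ and $q_{ij}^2\ne1$, then $R_{\alpha_i+\alpha_j}$ has dimension two, so $\alpha_i+\alpha_j$ is a root. Hence $q_{ii}q_{jj}q_{ij}^2$ has odd order, and so does $q_{ij}^2$. The group $\Gamma$ thus has odd order, and Theorem \ref{thm:diag} applies.

Conversely, suppose that $B_\bc$ has an Iwasawa decomposition. By Proposition \ref{prop:flat}, $\kappa$ and $\Psi$ are defined on $A$. Since $\tau=\id$, each $\Psi(g_\mu)$ is the scalar $\kappa_0(g_\mu)$.

Fix a root $\beta$. As $x_\beta$ is semistable and $\beta$ is indivisible, the only terms of its coproduct with both weights on the ray of $\beta$ are $x_\beta\ot1$ and $1\ot x_\beta$. All other terms have left factors of greater slope. So the component of weight $((n-1)\beta,\beta)$ of the coproduct of $x_\beta^n$ is
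\begin{equation}\label{eq:comp}
(n)_{p_\beta}\,x_\beta^{n-1}\ot x_\beta.
\end{equation}
Apply \eqref{eq:wickd} to $x=x_\beta^n$ and $y=x_\beta$. The slope of $x''$ is at most that of $\beta$, and the slope of $y'$ is at least that of $\beta$. They can pair only in the weights $0$ and $\beta$, which gives
\[
\Psi(x_\beta^{n+1})=\Psi(x_\beta^n)B_\beta+\gamma_\beta(n)_{p_\beta}\Psi(x_\beta^{n-1}).
\]
By \eqref{eq:herm} we get $\Psi(x_\beta^n)=h_n(B_\beta;p_\beta,\gamma_\beta)$, and in particular $h_{N_\beta}(B_\beta;p_\beta,\gamma_\beta)=0$. Now $\varepsilon(B_\beta)=\kappa(x_\beta)=0$, because $\beta\notin2\N^I$. Applying $\varepsilon$ gives $h_{N_\beta}(0)=0$. By \eqref{eq:herm0}, $N_\beta$ is odd. Thus $\dim R$ is odd.

We turn to (1) and (2). From \eqref{eq:pair} and \eqref{eq:comp},
\begin{equation}\label{eq:norm}
\sigma(x_\beta^n,x_\beta^n)=(1)_{p_\beta}(2)_{p_\beta}\cdots(n)_{p_\beta}\,\sigma(x_\beta,x_\beta)^n,
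\end{equation}
which is nonzero for $n<N_\beta$. By Lemma \ref{lem:slope} the monomials $\prod_\beta x_\beta^{n_\beta}$ with $n_\beta<N_\beta$ form an orthogonal basis of $R$.

For an ordered product, no nonconstant right factor of $y_1$ has the weight of a left factor of $y_2\cdots y_k$. So \eqref{eq:wickd} gives $\Psi(y_1\cdots y_k)=\prod_a\Psi(y_a)$. The map $\Psi:R\to B_\bc$ is surjective, and it is injective because $\Psi(r)$ has leading term $r^-$. This proves (1).

Applying $\varepsilon$, we get $\kappa(\prod_\beta x_\beta^{n_\beta})=\prod_\beta h_{n_\beta}(0;p_\beta,\gamma_\beta)$. Together with \eqref{eq:herm0}, \eqref{eq:orth} and \eqref{eq:norm}, this shows that $\kappa(r)=\sigma(\Upsilon,r)$ for $r\in R$. Since $\kappa(g_\mu r)=\kappa_0(g_\mu)\kappa(r)$, the form $\kappa$ is the convolution product of $\kappa_0\circ\pi$ and $\sigma(\Upsilon,\cdot)$. This proves (2).
\end{proof}

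\begin{cor}
A Nichols algebra of diagonal type and odd dimension has a quasi-split pair with Iwasawa decomposition and $K$-matrix for every involution $\tau$ preserving $(q_{ij})$.
\end{cor}
\begin{proof}
As above, all $q_{ii}$ and $q_{ij}^2$ have odd order. Choose the signs $\epsilon_i$ so that $\epsilon_iq_{i,\tau i}$ has odd order. Then $\epsilon_i=\epsilon_{\tau i}$, and $\epsilon_i=1$ if $\tau i=i$, so there is a $\bc\in(\kk^\times)^I$ with $c_{\tau i}=\epsilon_ic_i$. The group $\Gamma$ has odd order, and Theorem \ref{thm:diag} applies.
\end{proof}

\begin{thebibliography}{CLPRW}
\bibitem[AS]{AS} N.~Andruskiewitsch and H.-J.~Schneider, \emph{Pointed Hopf algebras}, in: New directions in Hopf algebras, MSRI Publ. 43, 2002.
\bibitem[AV]{AV} A.~Appel and B.~Vlaar, \emph{Universal $K$-matrices for quantum Kac--Moody algebras}, Represent. Theory 26 (2022).
\bibitem[BK]{BK} M.~Balagovi\'c and S.~Kolb, \emph{Universal $K$-matrix for quantum symmetric pairs}, arXiv:1507.06276.
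\bibitem[BW]{BW} H.~Bao and W.~Wang, \emph{A new approach to Kazhdan--Lusztig theory of type $B$ via quantum symmetric pairs}, Ast\'erisque 402 (2018).
\bibitem[Ba]{Ba} P.~Baumann, \emph{On Mirkovi\'c--Vilonen polytopes}, arXiv:2401.10340.
\bibitem[CKY]{CKY} W.~R.~Casper, S.~Kolb and M.~Yakimov, \emph{Bivariate continuous $q$-Hermite polynomials and deformed quantum Serre relations}, arXiv preprint, 2020.
\bibitem[CLPRW]{CLPRW} J.~Chen, M.~Lu, X.~Pan, S.~Ruan and W.~Wang, \emph{iQuantum groups and iHopf algebras I: foundation}, arXiv:2511.11291.
\bibitem[DK]{DK} L.~Dobson and S.~Kolb, \emph{Factorisation of quasi $K$-matrices for quantum symmetric pairs}, arXiv:1804.02912.
\bibitem[DKM]{DKM} J.~Donin, P.~Kulish and A.~Mudrov, \emph{On a universal solution to the reflection equation}, Lett. Math. Phys. 63 (2003).
\bibitem[He]{He} I.~Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. 164 (2006).
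\bibitem[HS]{HS} I.~Heckenberger and H.-J.~Schneider, \emph{Hopf algebras and root systems}, Amer. Math. Soc., 2020.
\bibitem[Kh]{Kh} V.~Kharchenko, \emph{A quantum analog of the Poincar\'e--Birkhoff--Witt theorem}, Algebra and Logic 38 (1999).
\bibitem[Ko]{Ko} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. 267 (2014).
\bibitem[KY20]{KY20} S.~Kolb and M.~Yakimov, \emph{Symmetric pairs for Nichols algebras of diagonal type via star products}, arXiv:1901.00490.
\bibitem[KY21]{KY21} S.~Kolb and M.~Yakimov, \emph{Defining relations of quantum symmetric pair coideal subalgebras}, Forum Math. Sigma 9 (2021).
\bibitem[KY26]{KY26} S.~Kolb and M.~Yakimov, \emph{Short star products for quantum symmetric pairs and applications}, arXiv:2603.06132.
\bibitem[Le]{Le} G.~Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra 220 (1999).
\bibitem[Lu]{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1994.
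\bibitem[Ne]{Ne} A.~Negu\c t, \emph{Shuffle algebras for quivers and $R$-matrices}, arXiv:2109.14517.
\bibitem[SW]{SW} Y.~Shen and W.~Wang, \emph{Quantum supersymmetric pairs of basic types}, arXiv preprint, 2024.
\bibitem[SZ]{SZ} J.~Song and W.~Zhang, \emph{Representations of quantum symmetric pairs at roots of unity}, arXiv:2601.19670.
\bibitem[WZ]{WZ} W.~Wang and W.~Zhang, \emph{An intrinsic approach to relative braid group symmetries on $\imath$quantum groups}, Proc. Lond. Math. Soc. 127 (2023).
\bibitem[Y]{Y} \emph{Universal $K$-matrices for twisted Yangians}, arXiv:2612.39944.
\end{thebibliography}
\end{document}
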